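\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\widehat{\mathcal{X}}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\Db}{\overline{D}_1}
\newcommand{\Di}{\overline{D}_1^{\rm iid}}

\begin{document}
\title{Mismatched Rate-Distortion Theory on General Alphabets: Layered Codes and a Sharp Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider lossy compression with an encoder that minimizes a metric $d_0$, while performance is measured by a different function $d_1$. The single-letter bounds based on constant-composition, superposition and parallel coding were known only for finite alphabets. We prove them on standard Borel alphabets, for any number of component codebooks and every tie-breaking rule. A finite mean for $d_0$ suffices when $d_1$ obeys a mild growth condition. When $d_0$ has a finite second moment and the total rate constraint is binding, nothing is required of $d_1$. The second moment is the exact threshold: under any weaker moment condition, there is a source for which no code of any rate attains the bound. This example disproves the general-alphabet theorem of Kanabar and Scarlett under its stated first-moment hypotheses, and we give a corrected version at a lower rate. We also show that superposition coding dominates parallel coding, and that each additional layer can strictly improve the optimized bound.
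\end{abstract}

\section{Introduction}

In the mismatched rate-distortion problem of Lapidoth \cite{Lap97}, a source block is represented by the codeword closest to it under a metric $d_0$, but the result is judged by another function $d_1$. The designer controls only the codebook. For finite alphabets, Lapidoth gave a single-letter bound based on constant-composition codes, and Kanabar and Scarlett improved it using superposition coding and expurgated parallel coding \cite[Thms.~1 and~2]{KS}.

Much less is known beyond finite alphabets. The only general single-letter result we know is \cite[Thm.~3]{KS}, which concerns i.i.d.\ codebooks, a restricted range of rates, and one tie-breaking rule. Extending the other bounds is left open in \cite{KS}, together with the treatment of refined superposition coding and the comparison of the ensembles.

Our contributions are the following.
\begin{itemize}
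\item We prove a coding theorem for layered codes on general alphabets (Theorem~\ref{thm:code}). We deduce that the constant-composition, superposition, parallel and refined superposition bounds hold there, with any number of components and any tie-breaking rule (Theorem~\ref{thm:main}).
\item We find the moment condition under which $d_1$ may be arbitrary. A second moment of $d_0$ suffices, and no weaker moment does (Theorem~\ref{thm:sharp}). In particular, \cite[Thm.~3]{KS} is false as stated. Corollary~\ref{cor:iid} repairs it, lowers its rate, and treats high rates.
\item We show that $L$-layer superposition dominates all of these bounds with $L$ components, so the parallel coding bound follows from the superposition bound. We also show that $L$ layers can strictly beat every bound with fewer components, already on finite alphabets (Proposition~\ref{prop:layers}).
\end{itemize}

\subsection{Problem Setup}

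The source alphabet $\Xc$ and the reconstruction alphabet $\Yc$ are standard Borel spaces. The block $\Xv$ is i.i.d.\ with marginal $\Pi$, and $d_0,d_1:\Xc\times\Yc\to[0,\infty)$ are measurable. No continuity is assumed. Given a finite codebook in $\Yc^n$, the encoder selects a codeword $\widehat{\Xv}$ minimizing $d_0^n(\Xv,\cdot)$, where a superscript $n$ on a function denotes its sum over the $n$ positions.

\begin{defn}
The pair $(R,D)$ is achievable if, for each $\delta>0$ and all large $n$, some codebook with at most $e^{n(R+\delta)}$ words satisfies $\PP[d_1^n(\Xv,\widehat{\Xv})\ge n(D+\delta)]\le\delta$. The infimum of such $D$ is $D_1^*(R)$.
\end{defn}

Our achievability results hold when ties are resolved in favor of the largest $d_1^n$ (the pessimistic rule), and hence for every rule.

\subsection{Related Work}

The closest work is \cite{KS}, whose numbering we take from the arXiv version. Its general-alphabet analysis rests on \cite{DK02,KZ06}. Multi-user ensembles for mismatched channel decoding, including refined superposition and comparisons with parallel coding, appear in \cite{Sca16}; see also the survey \cite{Sca20}. Le Treust and Tomala \cite{LT25} announced that on finite alphabets the optimal trade-off is a convexified form of Lapidoth's bound. We do not use this claim, which conflicts with the example in Section~\ref{sec:compare}.

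Several of our tools come from elsewhere. The codebook is a Poisson cascade in the spirit of Ruelle \cite{Rue87}, and Poisson codebooks are familiar from \cite{LE18}. The reduction to nested layers uses uncrossing \cite{EG77}, and parallels results on nonhierarchical random energy models \cite{BK06,KiS21}. For one layer, our optimality condition is the product form of an I-projection with fixed marginals \cite{Csi75}. Berry--Esseen estimates of distortion-ball probabilities are standard \cite{KV12}. The two-point inequality in Lemma~\ref{lem:mono} is the monotonicity condition of mechanism design \cite{Roc87}.

\subsection{Notation}

Logarithms are natural, $H_2$ is the binary entropy, $[j]=\{1,\dots,j\}$, and $U_A=(U_s)_{s\in A}$. Sequences are bold, and $P^n$ is the $n$-fold product of $P$. Given a map $\psi:\Uc\to\Yc$, we write $d_i(x,u)$ for $d_i(x,\psi(u))$. We call $d_1$ \emph{dominated} with respect to a law $Q$ on $\Uc$ if
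\begin{equation}\label{eq:dom}
d_1(x,u)\le\alpha(x)+\beta(u)+c\,d_0(x,u)
\end{equation}
for some $\alpha\in L^1(\Pi)$, $\beta\in L^1(Q)$ and $c\ge0$. This covers bounded $d_1$, and also $\|x-\hat x\|^p$ when both marginals have $p$-th moments.

\section{Single-Letter Bounds}

We first write the existing bounds in a form that makes sense on any alphabet.

\subsection{The i.i.d.\ Bound}

For a law $Q$ on $\Yc$ with $\EE_{\Pi\times Q}[d_0]<\infty$, let $\Di(Q,R)$ be the supremum of $\EE_P[d_1]$ over the minimizers of $\EE_P[d_0]$ subject to $P_X=\Pi$ and $D(P\|\Pi\times Q)\le R$. Let $\Gamma_x$ be the set on which $d_0(x,\cdot)$ equals its $Q$-essential infimum, and put $R_{\max}=\EE[-\log Q(\Gamma_X)]$. This agrees with the definition in \cite{KS}, by the dual formula there and monotone convergence.

For $0<R<R_{\max}$, it is known \cite{DK02}, \cite[Lemma~5]{KS} that the minimizer $P^*$ is unique and has divergence $R$, and that for some $\lambda>0$,
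\begin{equation}\label{eq:tilt}
\frac{dP^*}{d(\Pi\times Q)}(x,y)=\frac{e^{-\lambda d_0(x,y)}}{Z(x)},\qquad Z(x)=\EE_Q[e^{-\lambda d_0(x,\Xh)}].
\end{equation}
Theorem~3 of \cite{KS} asserts that $(R,\Di)$ is achievable in this range if $\EE_{\Pi\times Q}[d_1]<\infty$ and ties go to the lowest index.

\subsection{Constant-Composition and Multi-User Bounds}

\begin{defn}
A \emph{structure} with $L$ components consists of a law $Q$ on a product $\Uc=\Uc_1\times\dots\times\Uc_L$ of standard Borel spaces, a measurable $\psi:\Uc\to\Yc$, rates $R_1,\dots,R_L\ge0$, and a family $\Ac$ of subsets of $[L]$. The family contains $\emptyset$ and $[L]$ and is closed under union and intersection. For all $A,B\in\Ac$, the variables $U_A$ and $U_B$ are conditionally independent given $U_{A\cap B}$ under $Q$.
\end{defn}

With $R_A=\sum_{s\in A}R_s$ and $R=R_{[L]}$, define
\begin{align}
\Kc&=\{P:\ P_X=\Pi,\ P_U=Q,\ I_P(X;U_A)\le R_A\text{ for all }A\in\Ac\},\\
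\Db&=\sup\Big\{\EE_P[d_1]:\ P\in\argmin_{P'\in\Kc}\EE_{P'}[d_0]\Big\}.\label{eq:bound}
\end{align}
The following are special cases of \eqref{eq:bound}.
\begin{itemize}
\item Lapidoth's bound is the case $L=1$.
\item The \emph{superposition} bound with $L$ layers has $\Ac=\{\emptyset,[1],\dots,[L]\}$. For $L=2$ and $U_2=\Xh$, it is \cite[Thm.~1]{KS}.
\item The parallel bound \cite[Thm.~2]{KS} has $L=2$, a product law $Q$, and $\Ac=2^{[2]}$.
\item The analog of refined superposition \cite{Sca16} has a finite-valued $U_1$ and one further component for each value $v$, equal to $\Xh$ if $U_1=v$ and to a dummy symbol otherwise. Here $\Ac$ consists of $\emptyset$ and the sets containing $1$.
\end{itemize}
A structure is \emph{binding} if all $R_s>0$, and the minimum of $\EE_P[d_0]$ strictly decreases when the constraint for $A=[L]$ alone is relaxed to some larger finite value. This is the analog of $0<R<R_{\max}$.

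\section{Layered Random Coding}

\subsection{Cascades and the Coding Theorem}

Let $P$ be a law on $\Xc\times\Uc_1\times\dots\times\Uc_L$ with marginals $\Pi$ and $Q$. Suppose that $I=I_P(X;U)<\infty$, and that $P$ has a positive density with respect to $\Pi\times Q$. Let $\iota_j$ be the information density of $X$ and $U_{[j]}$, with $\iota_0=0$.

\begin{defn}
The law $P$, together with $\psi$, is an \emph{$L$-layer cascade} if there are $\mu_1,\dots,\mu_L>0$, $a\in L^1(\Pi)$ and $b\in L^1(Q)$ such that
\begin{equation}\label{eq:casc}
d_0(x,u)+\sum_{j=1}^L\mu_j\,\iota_j(x,u_{[j]})=a(x)+b(u)\quad\text{a.e.}
\end{equation}
It is \emph{square-integrable} if $\iota_1,\dots,\iota_{L-1}$ and $d_0-a$ lie in $L^2(P)$.
\end{defn}

\subsubsection*{Codebook construction}
Let $Q_j$ be the conditional law of $U_j$ given $U_{[j-1]}$. Put $\rho_j=Q_j$ for $j<L$, and let $\rho_L=e^{b/\mu_L}Q_L$, which is $\sigma$-finite. Given $M_1,\dots,M_L>0$ and $\delta>0$, we grow a random tree independently of the source.
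\begin{itemize}
\item The children of each node $\uv_{[j-1]}$ at depth $j-1$ form an independent Poisson process on $\Uc_j^n$ with intensity $M_j\rho_j^n(\cdot|\uv_{[j-1]})$.
\item A leaf $\uv$ is retained if $b^n(\uv)\le n(\EE_Q[b]+\delta)$.
\item The codewords are the letterwise images under $\psi$ of the retained leaves.
\end{itemize}

\begin{thm}[Achievability of cascades]\label{thm:code}
Let $P$ be a cascade. Then $(I_P(X;U),\EE_P[d_1])$ is achievable in each of the following cases:
\begin{enumerate}
\item[(a)] $d_1$ is dominated with respect to $Q$;
\item[(b)] $P$ is square-integrable, with $d_1$ arbitrary.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:code}. For (b), large deviations cannot suffice, since $d_1$ may have no moment beyond the first under $P$. We instead randomize each $\log M_j$ over an interval of length $\sqrt n$, and prove contiguity: any event of vanishing $P^n$-probability also has vanishing probability for the source and every minimizing leaf. The law of large numbers under $P^n$ then transfers to the code.

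\subsection{The Multi-User Bounds on General Alphabets}

\begin{thm}[General alphabets]\label{thm:main}
For any structure, $(R,\Db)$ is achievable in each of the following cases:
\begin{enumerate}
\item[(a)] $\EE_{\Pi\times Q}[d_0]<\infty$ and $d_1$ is dominated with respect to $Q$;
\item[(b)] $\EE_{\Pi\times Q}[d_0^2]<\infty$ and the structure is binding, with $d_1$ arbitrary.
\end{enumerate}
\end{thm}

Part (a) holds at all rates and contains the finite-alphabet bounds listed above. The codes are always those of Theorem~\ref{thm:code}, whatever the structure. Indeed, Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:code} and the next result, which is proved in Appendix~\ref{app:reduce}.

\begin{prop}[Reduction to cascades]\label{prop:reduce}
Consider a structure with $L$ components and $\EE_{\Pi\times Q}[d_0]<\infty$. The minimum in \eqref{eq:bound} is attained, and the following hold, where layers are formed by grouping components.
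\begin{enumerate}
\item[(i)] If the structure is binding, every minimizer is a cascade with at most $L$ layers. It is square-integrable if $\EE_{\Pi\times Q}[d_0^2]<\infty$.
\item[(ii)] If $d_1$ is dominated, there are cascades $P_k$ with at most $L$ layers and $U$-marginal $Q$ such that $\limsup I_{P_k}(X;U)\le R$ and $\limsup\EE_{P_k}[d_1]\le\Db$. If all $R_s>0$, then $I_{P_k}(X;U)\le R$.
\end{enumerate}
Conversely, any cascade $P$ is the unique minimizer for the superposition structure with $R_{[j]}=I_P(X;U_{[j]})$.
\end{prop}

\subsection{The i.i.d.\ Bound}

\begin{cor}\label{cor:iid}
Suppose that $\EE_{\Pi\times Q}[d_0]<\infty$.
\begin{enumerate}
\item[(a)] Let $0<R<R_{\max}$, and let $Q^*$ be the $\Xh$-marginal of $P^*$. If $\EE_{\Pi\times Q}[d_0^2]<\infty$, or if $d_1$ is dominated with respect to $Q^*$, then $\Di(Q,R)$ is achievable at rate $R-D(Q^*\|Q)$.
\item[(b)] If $R>R_{\max}$, then $\Di(Q,R)$ is achievable at rate $R$ for every $d_1$.
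\end{enumerate}
\end{cor}

See Appendix~\ref{app:iid} for the proof. As an illustration, take the example of \cite{KS} with $\Pi=Q=N(0,1)$, $d_0$ the squared error, and $d_1$ the indicator of a sign error. Then $Q^*$ is Gaussian with variance $1-s+s^2<1$, where $s=2\lambda/(1+2\lambda)$. The rate is therefore strictly reduced at every point of the curve.

\subsection{Comparison of the Ensembles}\label{sec:compare}

By Proposition~\ref{prop:reduce}, when $d_1$ is dominated and the rates are positive, the $L$-layer superposition bound, optimized over total rates at most $R$, is no larger than any bound \eqref{eq:bound} with $L$ components.

For two layers, one may take $U_2=\Xh$. Indeed, solving \eqref{eq:casc} for $e^{\iota_2}$ and integrating against $\Pi$ shows that $b$, and hence $\iota_2$, depends on $u$ only through $(u_1,\psi(u))$. Thus the optimized bound of \cite[Thm.~1]{KS} implies that of \cite[Thm.~2]{KS}.

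No fixed number of layers suffices. To show this, we extend the parallel source of \cite{Lap97}. Let $X$ be uniform on $\{-1,1\}^L$, let $\Yc=[-1,1]^L$ and $w_1>\dots>w_L>0$, and set
\[
d_0(x,y)=\sum_{i=1}^L w_i\frac{1-x_iy_i}2,\qquad d_1(x,y)=\frac1L\sum_{i=1}^L\frac{1-x_iy_i}2 .
\]
Non-binary values of $y$ represent the means of randomized reconstructions.

\begin{prop}\label{prop:layers}
Let $L\ge2$, $0<p<\frac12$, and $R=L(\log2-H_2(p))$. An $L$-layer cascade with reconstructions in $\{-1,1\}^L$ attains the matched optimum $(R,p)$. There is $\Delta>0$ such that every cascade with fewer layers and $I\le R+\Delta$ has $\EE[d_1]\ge p+\Delta$, whatever its auxiliary alphabets.
\end{prop}

The proof is in Appendix~\ref{app:layers}. By Proposition~\ref{prop:reduce}(ii), every bound \eqref{eq:bound} with fewer than $L$ components is at least $p+\Delta$ at rates below $R+\Delta$. With $L=3$, Theorem~\ref{thm:main} thus strictly improves the fully optimized bounds of \cite[Thms.~1 and~2]{KS}.

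The matched distortion-rate function is strictly convex here. The one-component bound therefore stays a positive distance above the tangent to that function at $R$, and its convex envelope exceeds $p$ at $R$. This envelope is the formula announced in \cite{LT25}.

\subsection{Multi-Letter Tightness}

Suppose that $d_1$ is bounded, that $\EE[d_0(X,y)]<\infty$ for all $y$, and that ties are pessimistic. Let $\Db^{(k)}(Q,r)$ be the one-component bound for blocks of $k$ letters, with $Q$ finitely supported on $\Yc^k$. Then
\[
D_1^*(R)=\lim_{\delta\downarrow0}\ \inf_{k,Q}\ \tfrac1k\,\Db^{(k)}\big(Q,k(R+\delta)\big).
\]
The upper bound is Theorem~\ref{thm:main}(a), with leftover positions filled by a fixed letter. For the lower bound we follow \cite{Lap97}. Given a code of length $k$, let $Q$ be the law of the selected codeword. The coupling induced by the code is feasible and minimizes $d_0^k$ pointwise over the codebook, so every minimizer does the same. Hence $\Db^{(k)}$ is at most the expected pessimistic distortion of the code, which is at most $k(D+\delta+\delta\sup d_1)$ if the code meets the definition of achievability for $(R,D)$.

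\section{Necessity of the Hypotheses}

\begin{thm}[The second moment is sharp]\label{thm:sharp}
Let $0<\epsilon<1$, and let $\varphi\ge0$ be nondecreasing with $\varphi(t)=o(t^2)$ as $t\to\infty$. There are $\Pi,Q,d_0,d_1$ on Polish alphabets, and a rate $R\in(0,R_{\max})$, such that
\[
\EE\Big[\varphi\big(\sup_yd_0(X,y)\big)\Big]<\infty,\qquad \EE_{\Pi\times Q}[d_0+d_1]<\infty,\qquad \Di(Q,R)\le\epsilon .
\]
Nevertheless, for infinitely many $n$, every codebook of any size, with any tie-breaking rule, has $\PP[d_1^n(\Xv,\widehat{\Xv})>n]\ge1/200$. In particular, $D_1^*(R')\ge1$ for all $R'$.
\end{thm}

This contradicts \cite[Thm.~3]{KS}. The argument in \cite[App.~B]{KS} bounds a moment generating function only at nonpositive arguments. That controls the lower tail of $d_1^n$, whereas achievability needs the upper tail.

The example also shows that the second moment in Theorem~\ref{thm:main}(b) cannot be weakened. Its law $P^*$ is a one-layer cascade, and hence the unique minimizer for $Q^*$ at rate $I_{P^*}(X;\Xh)$. That structure is binding: $d_0$ is not of the form $a(x)+b(y)$, so the exchange in Step~3 of Appendix~\ref{app:reduce} can lower its mean.

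The proof is in Appendix~\ref{app:sharp}. It uses two facts. Multiplying all costs by a constant does not change the encoder's decision, and a smooth source cannot reveal a rescaling by $1+o(n^{-1/2})$. Once costs of order larger than $\sqrt n$ occur, $P^*$ separates source letters that no code can separate.

The other hypothesis of Theorem~\ref{thm:main}(b) is needed too, as we show in the same appendix.

\begin{prop}\label{prop:binding}
There is a one-component structure with positive rate, bounded $d_0$ and $\Db=0$, for which $D_1^*\equiv\infty$ under pessimistic tie-breaking.
\end{prop}

\section{Conclusion}

The known single-letter bounds extend to general alphabets, and layered superposition codes attain all of them. For arbitrary $d_1$, the threshold is a second moment of $d_0$. We do not obtain a single-letter converse, and our multi-letter characterization assumes that $d_1$ is bounded. The boundary rate $R=R_{\max}$ in Corollary~\ref{cor:iid} is also not treated.

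\appendices

\section{Proof of Theorem~\ref{thm:code}}\label{app:code}

\subsection{Preliminaries}

Expectations of single-letter functions are under $P$, and we assume that $\EE[d_1]<\infty$. Put $\nu_j=\mu_j+\dots+\mu_L$, and define
\[
\ell_j=\iota_j-\iota_{j-1}\quad(j<L),\qquad \ell_L=\iota_L-\iota_{L-1}-b/\mu_L .
\]
Then
\begin{equation}\label{eq:ell}
P(du_j|x,u_{[j-1]})=e^{\ell_j}\rho_j(du_j|u_{[j-1]}),\qquad a-d_0=\sum_j\nu_j\ell_j .
\end{equation}
For a node, let $W_j=\ell_j^n-\log M_j$, evaluated at $\Xv$ and the node's ancestry. By \eqref{eq:ell}, the encoder maximizes
\[
\sum_j\nu_jW_j=\sum_j\mu_j(W_1+\dots+W_j)
\]
over the retained leaves.

Given $\Xv$ and the first $j-1$ generations, the number of children of a node that lie in a set $E$ is Poisson with mean
\begin{equation}\label{eq:child}
\EE_{P^n}\big[e^{-W_j}\one_E\,\big|\,\Xv,\uv_{[j-1]}\big].
\end{equation}
Iterating, for every measurable $h\ge0$,
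\begin{equation}\label{eq:first}
\EE\sum_{\text{nodes at depth }j}h(\Xv,\uv_{[j]})=\EE_{P^n}\big[e^{-(W_1+\dots+W_j)}h\big].
\end{equation}
In particular, the nodes almost surely avoid all exceptional null sets.

The expected number of retained leaves is at most $M_1\cdots M_L\,e^{n(\EE b+\delta)/\mu_L}$, and $\sum_j\EE\ell_j=I-\EE b/\mu_L$. We will take $\log M_j\le n(\EE\ell_j+2\delta)$ for large $n$. By Markov's inequality, the rate is then at most $I+O(\delta)$ with probability tending to one.

It remains to show that, with probability tending to one, some leaf is retained and all minimizers have the claimed distortion. Averaging then yields a deterministic codebook.

\subsection{Proof of Part (a)}

Fix $\epsilon>0$, and let $H$ be the right side of \eqref{eq:dom}. Choose $t>0$ so that $h=\min\{H-d_1,t\}$ has $\EE h\ge\EE[H-d_1]-\epsilon$. By Hoeffding's inequality, the set $B_n=\{h^n<n(\EE h-\epsilon)\}$ has $P^n(B_n)\le e^{-2n\epsilon^2/t^2}$. Take $\log M_j=n(\EE\ell_j+2\delta)$, and also discard the leaves with $\beta^n>n(\EE\beta+\delta)$.

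Let $T_n$ be the set on which the empirical means of $\ell_1,\dots,\ell_L,b,\alpha,\beta,d_0$ are all within $\delta$ of their means. Then $P^n(T_n)\to1$. Call a node at depth $j$ \emph{good} if $P^n(T_n|\Xv,\uv_{[j]})\ge2^{-j-1}$.

The root is good with probability tending to one. For a good node at depth $j-1$, the good children have conditional $P^n$-probability at least $2^{-j-1}$, and they satisfy $-3n\delta\le W_j\le-n\delta$. By \eqref{eq:child}, their number has Poisson mean at least $2^{-j-1}e^{n\delta}$. So with probability tending to one there is a leaf in $T_n$. This leaf is retained, and it has all $W_j\ge-3n\delta$.

By \eqref{eq:first}, with probability at least $1-Le^{-n\delta}$, every node satisfies $W_1+\dots+W_j\le n\delta$. Comparison with the good leaf shows that every minimizer has $W_1+\dots+W_L\ge-Cn\delta$, where $C=(3L+1)\nu_1/\mu_L$. The expected number of such leaves in $B_n$ is at most $e^{Cn\delta}P^n(B_n)$, which vanishes for small $\delta$.

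Finally, every minimizer has $d_0^n\le n(\EE d_0+\delta)$, again by comparison with the good leaf. Hence, with probability tending to one, all minimizers satisfy
\[
d_1^n\le H^n-h^n\le n\big(\EE d_1+(2+c)\delta+2\epsilon\big).
\]

\subsection{A Local Estimate}

\begin{lem}\label{lem:local}
Let $(Z_i,\ell_i)$ be i.i.d.\ copies of $(Z,\ell)$, where $\EE\ell^2<\infty$ and $\ell$ is not almost surely a function of $Z$. For each $\epsilon>0$ there is $K$ with the following property. For all large $n$, there is a set $G_n$ with $\PP[\boldsymbol Z\in G_n]\ge1-\epsilon$ such that, for all $\boldsymbol z\in G_n$ and $\xi\in[0,\sqrt n]$, the variable $V=\sum_i\ell_i-n\EE\ell-\xi$ satisfies
\[
\sqrt n\;\EE\big[e^{-V}\one\{|V|\le K\}\,\big|\,\boldsymbol Z=\boldsymbol z\big]\ge1/\epsilon .
\]
\end{lem}

\begin{proof}
Let $N=\ell\,\one\{|\ell|>B\}$. For some $B$, we have $\sigma^2=\EE\,{\rm Var}(\ell|Z,N)>0$, since otherwise $\ell$ would be a function of $Z$. Given all the $(Z_i,N_i)$, the $\ell_i$ are independent. They have means $m_i$ and variances $s_i^2\le B^2$, and $|\ell_i-m_i|\le2B$.

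By Chebyshev's inequality and the law of large numbers, for a suitable $A$ and all large $n$, the event
\[
\mathcal E=\Big\{\Big|\sum_im_i-n\EE\ell\Big|\le A\sqrt n,\quad\sum_is_i^2\ge n\sigma^2/2\Big\}
\]
has probability at least $1-\epsilon/2$. Let $G_n=\{\boldsymbol z:\PP[\mathcal E|\boldsymbol z]\ge\frac12\}$, which has probability at least $1-\epsilon$.

On $\mathcal E$, the Berry--Esseen theorem shows that the conditional distribution function of $V$ is uniformly within $C/\sqrt n$ of the Gaussian one with the same mean and variance. This Gaussian has density at least $c/\sqrt n$ on $[-\sqrt n,\sqrt n]$, where $c,C>0$ depend only on $A,B,\sigma$.

Choose $k$ with $ck-2C\ge1$ and $e^k\ge2/\epsilon$. For large $n$ and $\boldsymbol z\in G_n$, we get $\PP[-2k\le V\le-k\,|\,\boldsymbol z]\ge1/(2\sqrt n)$. Take $K=2k$.
\end{proof}

\subsection{Proof of Part (b)}

{\bf Step 1: Removing trivial layers.} Suppose that $\ell_j$ is a function of $(X,U_{[j-1]})$. By \eqref{eq:ell}, $P(\cdot|x,u_{[j-1]})$ is then the normalization of $\rho_j(\cdot|u_{[j-1]})$. It does not depend on $x$, so $\iota_j=\iota_{j-1}$.

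If $j<L$, merge layers $j$ and $j+1$, and move the weight $\mu_j$ to $\iota_{j-1}$ (or drop it if $j=1$). If $j=L\ge2$, merge the last two layers and add their weights. The result is again a square-integrable cascade. If $j=L=1$, then $P=\Pi\times Q$, and a single codeword drawn from $Q^n$ suffices.

We may therefore assume that Lemma~\ref{lem:local} applies to each $\ell_j$ with $Z=(X,U_{[j-1]})$. Note that $\ell_L\in L^2(P)$ by \eqref{eq:ell}.

{\bf Step 2: Random sizes.} Let $\xi_1,\dots,\xi_L$ be independent and uniform on $[0,\sqrt n]$, and set
\[
\log M_j=n\EE\ell_j+\tfrac12\log n+\xi_j,\qquad V_j=\ell_j^n-n\EE\ell_j-\xi_j .
\]
Then $e^{-W_j}=\sqrt n\,e^{-V_j}$. For fixed sequences, $(V_1,\dots,V_j)$ has density at most $n^{-j/2}$. Averaging \eqref{eq:first} over the $\xi$'s gives, for all measurable $B$ and $G$,
\begin{equation}\label{eq:key}
\EE\,\#\{\text{depth-}j\text{ nodes}:(\Xv,\uv_{[j]})\in B,\ (V_1,\dots,V_j)\in G\}\le P^n(B)\int_Ge^{-(v_1+\dots+v_j)}\,dv .
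\end{equation}

{\bf Step 3: Existence of a competitor.} We claim that for each $j$ and $\epsilon>0$, there is $K$ such that for large $n$, with probability at least $1-\epsilon$, some node at depth $j$ has $|V_1|,\dots,|V_j|\le K$. This is trivial for $j=0$.

Assume the claim for $j-1$, with error $\epsilon/3$ and constant $K$. Let $C$ be the integral in \eqref{eq:key} over $[-K,K]^{j-1}$, with $C=1$ if $j=1$. Apply Lemma~\ref{lem:local} with $\epsilon'=\epsilon/(3\max\{C,1\})$, obtaining $K'$ and $G_n$.

By \eqref{eq:key}, with probability at least $1-\epsilon/3$, all depth-$(j-1)$ nodes in this box have $(\Xv,\uv_{[j-1]})\in G_n$. Choose one of them without looking at generation $j$. By \eqref{eq:child}, it has a child with $|V_j|\le K'$, except with probability at most $e^{-1/\epsilon'}\le\epsilon/3$. This proves the claim.

Take $j=L$. By \eqref{eq:key} and the law of large numbers for $b$, the resulting leaf is retained except with probability $o(1)$. Write $S_j=V_1+\dots+V_j$. With probability at least $1-\epsilon-o(1)$, every minimizer thus satisfies
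\begin{equation}\label{eq:lower}
\sum_j\mu_jS_j\ge-K_1,
\end{equation}
where $K_1$ does not depend on $n$.

{\bf Step 4: A barrier.} Let $\mu_*=\min_j\mu_j$ and $\eta=\mu_*/(4\nu_1)$. By \eqref{eq:key} and the change of variables $v\mapsto s$, the expected number of depth-$j$ nodes with
\[
S_j>K_2+\eta\sum_{i<j}|S_i|
\]
is at most $e^{-K_2}(2/\eta)^{j-1}$. Choose $K_2>0$ so that, with probability at least $1-\epsilon$, there is no such node at any depth.

On this event, a leaf satisfying \eqref{eq:lower} has, with $T=\sum_j|S_j|$,
\[
\mu_*T\le2\sum_j\mu_jS_j^+-\sum_j\mu_jS_j\le2\nu_1(K_2+\eta T)+K_1 .
\]
Hence $T\le2(2\nu_1K_2+K_1)/\mu_*$.

{\bf Step 5: Contiguity.} With probability at least $1-2\epsilon-o(1)$, all minimizers therefore have $(V_1,\dots,V_L)$ in a bounded set that does not depend on $n$. By \eqref{eq:key}, for any sets $B_n$,
\[
\PP[\text{some minimizer has }(\Xv,\uv)\in B_n]\le2\epsilon+C_\epsilon P^n(B_n)+o(1).
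\]
Take $B_n=\{d_1^n>n(\EE d_1+\delta)\}$. Let $n\to\infty$, and then $\epsilon\to0$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:reduce}}\label{app:reduce}

Let $\mathcal D$ be the convex set of couplings of $\Pi$ and $Q$ with finite $I_P(X;U)$ and finite $\EE_P[d_0]$. It contains $\Pi\times Q$. We identify couplings with their densities with respect to $\Pi\times Q$, and write $I_A(P)=I_P(X;U_A)$.

{\bf Step 1: Compactness.} Densities with bounded $I_{[L]}$ are uniformly integrable. By the Dunford--Pettis theorem, they are relatively weakly sequentially compact in $L^1$. Each $I_A$, and the expectation of any nonnegative function, is convex and lower semicontinuous in norm, and hence weakly lower semicontinuous. Thus $F_\gamma=\EE[d_0]+\gamma I_{[L]}$ attains its minimum on $\Kc$ for every $\gamma\ge0$.

{\bf Step 2: Multipliers on a chain.} Suppose that all $R_s>0$, and that either $\gamma>0$ or the structure is binding. Let $P$ minimize $F_\gamma$ on $\Kc$.

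The law $\Pi\times Q$ satisfies the constraints for nonempty $A$ strictly. The Lagrange multiplier theorem for convex programs with a strictly feasible point \cite[Sec.~8.3]{Lue69} gives $\mu_A\ge0$ with
\begin{equation}\label{eq:dual}
\inf_{\mathcal D}\Big\{F_\gamma+\sum_{A\ne\emptyset}\mu_A(I_A-R_A)\Big\}=F_\gamma(P).
\end{equation}
The set of such multipliers is closed. It is bounded, as one sees by testing with $\Pi\times Q$. Choose a member that maximizes $\sum_A\mu_A|A|^2$.

For $A,B\in\Ac$, conditional independence under $Q$ gives, on $\mathcal D$,
\[
I_{A\cup B}-I_A=I(U_B;X,U_A|U_{A\cap B})\ge I(U_B;X|U_{A\cap B})=I_B-I_{A\cap B}.
\]
Suppose that two incomparable sets $A,B$ had positive weights. Move a small equal weight from them to $A\cup B$ and $A\cap B$, discarding any weight on $\emptyset$. The Lagrangian does not decrease anywhere, so \eqref{eq:dual} persists. But $\sum_A\mu_A|A|^2$ increases, a contradiction. The sets of positive weight thus form a chain.

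Moreover, $\gamma+\mu_{[L]}>0$. Otherwise, \eqref{eq:dual} would show that relaxing the total constraint cannot lower $\EE[d_0]$. Group the components along the chain and relabel. Then $P$ minimizes
\[
\EE[d_0]+\sum_{j=1}^J\mu_jI_{[j]}
\]
over $\mathcal D$, where $J\le L$, all $\mu_j>0$, and $U_{[J]}=U$.

{\bf Step 3: Stationarity.} Let $P'\in\mathcal D$, and let $f_j,g_j$ be the densities of $(X,U_{[j]})$ under $P,P'$. Write $f=f_J$ and $\Phi(s)=s\log s$. As $t\downarrow0$, the quotient $[\Phi(f_j+t(g_j-f_j))-\Phi(f_j)]/t$ decreases, and it is bounded above by the integrable function $\Phi(g_j)-\Phi(f_j)$. Optimality and monotone convergence give
\[
0\le\EE_{P'}[d_0]-\EE_P[d_0]+\sum_j\mu_j\int(g_j-f_j)\log f_j\,d(\Pi\times Q).
\]
Each integral lies in $[-\infty,\infty)$, so all are finite.

Taking $P'=\Pi\times Q$ shows that $f>0$ a.e., and that $\phi=d_0+\sum_j\mu_j\iota_j$ lies in $L^1(\Pi\times Q)$. In general, we obtain $\EE_{P'}[\phi]\ge\EE_P[\phi]$.

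For a function $h$, put
\[
h^\square(x,u,x',u')=h(x,u')+h(x',u)-h(x,u)-h(x',u').
\]
For a measurable set $E$ of quadruples, let $w=\one_E\min\{1,f(x,u),f(x',u')\}$, and define $P'$ by
\[
\EE_{P'}[h]=\EE_P[h]+\tfrac12\int w\,h^\square\,d(\Pi\times Q)^2 .
\]
This exchange preserves both marginals, and the density of $P'$ lies in $[0,f+1]$. So $P'\in\mathcal D$.

Since $E$ is arbitrary, $\phi^\square\ge0$ a.e. Swapping $u$ and $u'$ reverses the sign, so $\phi^\square=0$ a.e. Integrating over $(x',u')$ gives \eqref{eq:casc}, with
\[
a(x)=\EE_Q[\phi(x,U)],\qquad b(u)=\EE_\Pi[\phi(X,u)]-\EE_{\Pi\times Q}[\phi].
\]

{\bf Step 4: Second moments.} Suppose that $\EE_{\Pi\times Q}[d_0^2]<\infty$. The density $f_j$ integrates to one in either argument, so Jensen's inequality gives
\[
a(x)\le\EE_Q[d_0(x,U)],\qquad b(u)\le\EE_\Pi[d_0(X,u)]+\text{const}.
\]
Hence $a^+,b^+\in L^2(P)$. Also $P[\iota_j<-t]\le e^{-t}$, so $\iota_j^-\in L^2(P)$. By \eqref{eq:casc},
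\[
d_0+\sum_j\mu_j\iota_j^+\le a^++b^++\sum_j\mu_j\iota_j^-,\qquad a\ge-b^+-\sum_j\mu_j\iota_j^- .
\]
Thus $d_0$, $a$ and all $\iota_j$ lie in $L^2(P)$. With $\gamma=0$, this proves (i).

{\bf Step 5: Proof of (ii).} Replace each zero rate by $\gamma>0$, and let $P_\gamma$ minimize $F_\gamma$ over the enlarged set. By Steps 2 and 3, it is a cascade. Its information is at most $R+L\gamma$, and at most $R$ if no rate was changed. Also $\EE_{P_\gamma}[d_0]\le\min_\Kc\EE[d_0]+\gamma R$.

Along some sequence $\gamma\downarrow0$, the laws $P_\gamma$ converge weakly in $L^1$ to some $P_0$. By Step 1, $P_0$ is a minimizer in $\Kc$, and $\EE_{P_\gamma}[d_0]\to\EE_{P_0}[d_0]$.

Let $H$ be the right side of \eqref{eq:dom}. Since the marginals are fixed, $\EE_{P_\gamma}[H]\to\EE_{P_0}[H]$. Lower semicontinuity, applied to $H-d_1\ge0$, gives $\limsup\EE_{P_\gamma}[d_1]\le\EE_{P_0}[d_1]\le\Db$.

{\bf Step 6: The converse.} Let $P$ be a cascade and $P'\in\mathcal D$. The inequality $g\log f\le g\log g-g+f$ shows that $\iota_j^+\in L^1(P')$, and \eqref{eq:casc} then gives $\iota_j\in L^1(P')$. Both laws give the same mean to $a+b$. Therefore
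\[
\EE_{P'}[d_0]-\EE_P[d_0]=\sum_j\mu_j\Big(I_{[j]}(P)-I_{[j]}(P')+D\big(P'_{XU_{[j]}}\big\|P_{XU_{[j]}}\big)\Big).
\]
This is positive for every feasible $P'\ne P$. \hfill$\square$

\section{Proof of Corollary~\ref{cor:iid}}\label{app:iid}

{\bf Part (a).} Let $g=dQ^*/dQ>0$. By \eqref{eq:tilt}, $P^*$ satisfies \eqref{eq:casc} with
\[
\mu_1=1/\lambda,\qquad a=-\lambda^{-1}\log Z,\qquad b=-\lambda^{-1}\log g .
\]
Jensen's inequality gives $0\le a(x)\le\EE_Q[d_0(x,\Xh)]$. Moreover, $I_{P^*}(X;\Xh)+D(Q^*\|Q)=R$, so $b\in L^1(Q^*)$. Thus $P^*$ is a cascade.

Tilting by a decreasing function of $d_0$ cannot raise the conditional mean of $d_0^2$. So $\EE_{P^*}[d_0^2]\le\EE_{\Pi\times Q}[d_0^2]$, and the cascade is square-integrable when the latter is finite. Apply Theorem~\ref{thm:code}.

{\bf Part (b).} Assume that $\Di<\infty$. Let $\Gamma=\{(x,y):y\in\Gamma_x\}$. The law with density $\one_\Gamma/Q(\Gamma_x)$ has divergence $R_{\max}<R$. Hence the minimizers are exactly the feasible laws carried by $\Gamma$. Mixing with this law shows that $\EE_P[d_1]<\infty$ for every $P$ on $\Gamma$ with $P_X=\Pi$ and finite divergence.

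Take a Lagrange multiplier for the maximization of $\EE_P[d_1]$, and increase it by $\epsilon>0$. This gives $t>0$ such that all these laws satisfy
\[
\EE_P[d_1]-tD(P\|\Pi\times Q)\le\Di-tR+\epsilon R .
\]
Insert the conditional density proportional to $\one_\Gamma e^{\min\{d_1,s\}/t}$, and let $s\to\infty$. We obtain
\[
t(\Lambda+R)\le\Di+\epsilon R,\qquad \Lambda=\EE_\Pi\log\EE_Q[\one_\Gamma e^{d_1/t}].
\]

Now draw $\lfloor e^{nR}\rfloor$ codewords independently from $Q^n$. Since $R>R_{\max}$, with probability tending to one some codeword lies in $\prod_i\Gamma_{X_i}$, and then all minimizers do. Apply the union bound, Chernoff's bound, and the law of large numbers. For typical $\Xv$, the probability that some codeword in this set has $d_1^n>n(\Di+\epsilon R+\epsilon)$ is at most $e^{-n(\epsilon/t-o(1))}$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:layers}}\label{app:layers}

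Put $\theta=1-2p$, $h(m)=\log\frac{1+m}{1-m}$, and $\kappa=h(\theta)$. Let $W$ be the product of $L$ binary symmetric channels with crossover probability $p$. Take $U=\Xh$ uniform on $\{-1,1\}^L$, and $P_{X|U}=W$. Then \eqref{eq:casc} holds with $\mu_j=(w_j-w_{j+1})/\kappa$, where $w_{L+1}=0$. This cascade has $I=R$ and $\EE[d_1]=p$.

For any joint law, let $V\in\{-1,1\}^L$ be generated from $U$ with conditional mean $\Xh$. A direct calculation gives
\begin{equation}\label{eq:stab}
0\le\EE\,D\big(P_{X|U}\,\|\,W(\cdot|V)\big)=I-R+L\kappa(\EE[d_1]-p).
\end{equation}
In particular, $p$ is the matched optimum.

Suppose that a sequence of $J$-layer cascades has $\limsup I\le R$ and $\limsup\EE[d_1]\le p$. We show that $J\ge L$. Pass to a subsequence along which each $\nu_k=\mu_k+\dots+\mu_J$ converges to some $\bar\nu_k\in[0,\infty]$.

Fix a coordinate $i$, and write $X_{-i}$ for the other coordinates. Let $m_k=\EE[X_i|X_{-i},U_{[k]}]$, which is a martingale with $m_0=0$. Subtracting \eqref{eq:casc} at $x_i=-1$ from \eqref{eq:casc} at $x_i=1$ gives
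\[
\sum_k\mu_kh(m_k)=w_i\Xh_i+\alpha(X_{-i})
\]
for some function $\alpha$. Define $Z_0=-\alpha/w_i$ and
\begin{equation}\label{eq:Z}
w_i(Z_k-Z_{k-1})=\nu_k\big(h(m_k)-h(m_{k-1})\big),
\end{equation}
so that $Z_J=\Xh_i\in[-1,1]$.

Given the past, each of the events $m_k\ge m_{k-1}$ and $m_k\le m_{k-1}$ has positive probability. Backward induction therefore gives $|Z_k|\le1$ for all $k$. Since $h'\ge2$, it follows that $|m_k-m_{k-1}|\le w_i/\nu_k$.

By \eqref{eq:stab} and Pinsker's inequality, $m_J-\theta V_i\to0$ in $L^1$. Conditioning on $(X,U)$ gives $m_J-\theta Z_J\to0$ in $L^1$ as well.

Take a subsequential limit in law of the bounded vector $(m_k,Z_k)_{k\le J}$. In the limit, $(m_k)$ is a martingale for the filtration of this vector, and $m_J=\theta Z_J=\pm\theta$. Hence $|m_k|\le\theta$. Equation \eqref{eq:Z} persists when $\bar\nu_k<\infty$, and $m_k=m_{k-1}$ when $\bar\nu_k=\infty$.

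Let $k$ be the last step at which the limiting martingale moves with positive probability. Then $\bar\nu_k$ and all later $\bar\nu_j$ are finite, so $m_k=\theta Z_k=\pm\theta$. The event $|m_{k-1}|<\theta$ has positive probability, and on it both signs have positive conditional probability. Subtracting the two cases of \eqref{eq:Z} gives $w_i=\kappa\bar\nu_k$.

The $L$ weights $w_i$ are distinct, so $J\ge L$. \hfill$\square$

\section{Proofs of the Counterexamples}\label{app:sharp}

\subsection{A Property of Every Code}

\begin{lem}\label{lem:mono}
Let $A,B\subset\Xc$ be disjoint, with probabilities $p_A,p_B>0$. Let $h:\Yc\to[0,1]$ and $0<\tau\le T$. Suppose that, almost surely and for all $y$,
\[
d_0(x,y)\le\tau\ \text{ on }A,\qquad |d_0(x,y)-Th(y)|\le\tau\ \text{ on }B.
\]
Let $h_A$ and $h_B$ be the averages of $h(\Xh_i)$ over the positions with $X_i\in A$ and $X_i\in B$, with empty averages set to zero. Then every code and tie-breaking rule satisfy
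\[
\PP[h_B>h_A+4\tau/T+\epsilon]\le\eta_n(p_A,p_B,\epsilon),
\]
where $\eta_n\to0$ depends only on the displayed arguments.
\end{lem}

\begin{proof}
Generate the source as follows. First choose the positions that lie in $A\cup B$, and the letters elsewhere. At each chosen position, draw a letter from $A$, a letter from $B$, and a label $Z_i\sim{\rm Bernoulli}(\theta)$, where $\theta=p_B/(p_A+p_B)$. Use the letter from $B$ if $Z_i=1$, and the other letter otherwise.

A second block, built from independent labels $Z_i'$, is a conditionally independent copy. Let $c$ and $c'$ be the two selected codewords. Adding the inequalities that express their optimality gives
\[
\sum_i(Z_i-Z_i')\big(h(c_i)-h(c_i')\big)\le\frac{4\tau}T\sum_i|Z_i-Z_i'|,
\]
with sums over the chosen positions.

Put $r=p_Ap_B/(p_A+p_B)$. The following hold up to errors with second moment $O(n)$, uniformly in the code:
\[
\sum_i(Z_i'-\theta)h(c_i)=0,\qquad\sum_i(Z_i-\theta)h(c_i)=nr(h_B-h_A),\qquad\sum_i|Z_i-Z_i'|=2nr .
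\]
The first holds because $c$ is independent of the primed labels. The other two follow from concentration of the counts. The same relations hold with the two blocks exchanged.

Thus the two copies of $h_B-h_A$ sum to at most $8\tau/T+2\epsilon$, except with vanishing probability. By conditional independence and Jensen's inequality, the probability that both exceed $4\tau/T+\epsilon$ is at least the square of the probability that one does.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Replacing $\varphi(t)$ by $\varphi(t)+t$, we may assume that $\varphi(t)\ge t$.

{\bf Parameters.} Put $\epsilon_j=2^{-j}/1000$ and $\Delta_j=\log(4000\cdot4^j/\epsilon)$. Set $p_0=\frac12$, $n_0=g_0=E_0=1$, and $\gamma_0=\epsilon_0$. For $j\ge1$, set
\[
p_j=\frac1{100n_j},\qquad\gamma_j=\frac{\gamma_{j-1}}{100\sqrt{n_j}},\qquad g_j=\frac{8\Delta_j}{\gamma_j},\qquad E_j=\frac1{\epsilon_j}.
\]
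Let $H_j=1/(\epsilon_jp_j)$ for all $j\ge0$. Choose the integers $n_j$ successively, so large that
\begin{gather}
n_j\ge2n_{j-1},\qquad g_j\ge g_{j-1}E_{j-1},\qquad p_j\,\varphi(2g_jE_j)\le2^{-j},\label{eq:n1}\\
\sum_{1\le i<j}\eta_{n_j}(p_{i-1},p_i,\epsilon_i)+\sum_{0\le i<j}\frac4{n_jp_i}\le0.01 .\label{eq:n2}
\end{gather}
The last condition in \eqref{eq:n1} can be met because $g_j$ is $\sqrt{n_j}$ times a constant fixed at earlier stages, and $\varphi(t)=o(t^2)$.

{\bf The source.} A source letter consists of a class and a scale $S>0$. The classes are $(0,+)$ and $(j,\pm)$ for $j\ge1$, and each class at level $j$ has probability $p_j$. The remaining probability goes to an idle letter with $d_0=d_1=0$. In class $(j,\sigma)$,
\[
S=g_j\exp\big(\gamma_j(\sigma/2+V/4)\big),
\]
where $V$ has density $\cos^2(\pi v/2)$ on $[-1,1]$. Thus $g_j/2\le S\le2g_j$ and $|S-g_j|\le\epsilon_jg_j$. For $j\ge1$, we also have $\sigma(S-g_j)\ge g_j\gamma_j/8=\Delta_j$.

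Let $\Yc=\{1,2,\dots\}$. At level $0$, put $d_0=S\,\one\{y\ne1\}$ and $d_1=H_0\one\{y\ne1\}$. At level $j\ge1$, put
\[
d_0=\begin{cases}0,&y=j+1,\\ S,&y=j,\\ SE_j,&\text{otherwise},\end{cases}\qquad
d_1=\begin{cases}H_j\one\{y=j\},&\sigma=+,\\ H_j\one\{y=j+1\},&\sigma=-.\end{cases}
\]
Define the probability law $Q$ by $Q(j+1)=Q(j)e^{-g_j}$ for $j\ge1$.

{\bf The bound is small.} The moment condition on $d_0$ follows from \eqref{eq:n1}. Since $Q(j+1)\le Q(j)/4$,
\[
\EE_{\Pi\times Q}[d_1]\le\frac1{\epsilon_0}+\sum_{j\ge1}\frac{2Q(j)}{\epsilon_j}<\infty .
\]
Let $P^*$ be given by \eqref{eq:tilt} with $\lambda=1$, and let $R=D(P^*\|\Pi\times Q)$. Then $0<R<R_{\max}$, because $Z(x)>Q(\Gamma_x)$ for non-idle $x$. The law $P^*$ is the unique minimizer at rate $R$, since it uniquely minimizes $\EE_P[d_0]+D(P\|\Pi\times Q)$ subject to $P_X=\Pi$.

At level $j\ge1$, the odds of $j+1$ against $j$ under $P^*$ are $e^{S-g_j}$. So the penalized letter has probability at most $e^{-\Delta_j}$. At level $0$, the penalty has probability at most $1-Q(1)\le2e^{-\Delta_1}$. Therefore
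\[
\Di(Q,R)\le\frac{2e^{-\Delta_1}}{\epsilon_0}+\sum_{j\ge1}\frac{2e^{-\Delta_j}}{\epsilon_j}\le\epsilon .
\]

{\bf A good code must offer the letter $k$.} Fix $k\ge1$ and $n=n_k$. Suppose that some code has $\PP[d_1^n>n]<0.005$. Let $N_j$ be the number of positions of class $(j,+)$, and let $u_j$ be the fraction of them with $\Xh_i\ne j+1$.

For $1\le j<k$, apply Lemma~\ref{lem:mono} with
\[
A=(j-1,+),\quad B=(j,+),\quad h(y)=\one\{y\notin\{j,j+1\}\},\quad\tau=2g_j,\quad T=g_jE_j .
\]
By \eqref{eq:n2} and Chebyshev's inequality, the following all hold with probability at least $0.985$: $d_1^n\le n$; $N_j\ge np_j/2$ for all $j<k$; and $h_B\le h_A+9\epsilon_j$ for all $1\le j<k$.

On this event, at most a fraction $n/(H_jN_j)\le2\epsilon_j$ of class $(j,+)$ is penalized. Since $h_A\le u_{j-1}$, we get $u_0\le2\epsilon_0$ and $u_j\le u_{j-1}+11\epsilon_j$. Hence $u_{k-1}\le0.022$ on this event, and $\EE[u_{k-1}]\le0.037$.

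For a position $i$, let $\pi_i(y)$ be the least value of $\sum_{l\ne i}d_0(X_l,c_l)$ over codewords with $c_i=y$, minus the least value over all codewords. Set $\pi_i(y)=\infty$ if there is no such codeword. This quantity does not depend on $X_i$, and $\Xh_i$ minimizes $\pi_i(y)+d_0(X_i,y)$.

Let $F_i=\{\pi_i(k)\le2g_k\}$. If $X_i$ has class $(k-1,+)$ and $\Xh_i=k$, then $F_i$ holds, because $d_0(X_i,\cdot)\le2g_k$. By independence and \eqref{eq:n2},
\begin{equation}\label{eq:avail}
\frac1n\sum_i\PP[F_i^c]\le\frac{\EE[N_{k-1}u_{k-1}]}{np_{k-1}}\le0.037+(np_{k-1})^{-1/2}\le0.1 .
\end{equation}

{\bf The code cannot separate the two classes at level $k$.} Suppose that $F_i$ holds and that $X_i$ is at level $k$. The letter $k$ then has total cost at most $4g_k$, while letters outside $\{k,k+1\}$ cost at least $E_kg_k/2>4g_k$.

Put $t_i=\pi_i(k+1)-\pi_i(k)$, with $t_i=0$ if both terms are infinite. It follows that $\Xh_i=k$ if $S<t_i$, and $\Xh_i=k+1$ if $S>t_i$. Multiplying the scales at all other positions by a common factor multiplies $t_i$ by that factor.

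Let $G_i$ be the event that no other position is at level $k$ or higher. Then $\PP[G_i]\ge1-4np_k=0.96$. Given $G_i$, multiplying the other scales by $e^{-\gamma_k}$ shifts each of their variables $V$ by at most $4\gamma_k/\gamma_{k-1}=0.04/\sqrt n$.

A shift by $s$ moves the square root of the density of $V$ by at most $\pi|s|/2$ in $L^2$. Squared Hellinger distance is subadditive over independent coordinates. So the conditional law of the other letters changes by at most $0.02\pi<0.07$ in total variation.

Let $S^\pm$ be scales of the classes $(k,\pm)$, independent of the other positions. Since $S^+$ has the law of $e^{\gamma_k}S^-$,
\[
\PP[S^+<t_i\,|\,G_i]=\PP[S^-<e^{-\gamma_k}t_i\,|\,G_i]\ge\PP[S^-<t_i\,|\,G_i]-0.07 .
\]
As $S^-$ has no atoms,
\[
\PP[S^+<t_i\,|\,G_i]+\PP[S^->t_i\,|\,G_i]\ge0.93 .
\]

A single penalty at level $k$ costs $H_k>n$. The events $G_i\cap\{X_i\text{ is at level }k\}$ are disjoint. Using \eqref{eq:avail}, we conclude that
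\[
\PP[d_1^n>n]\ge p_k\sum_i\big(0.96\cdot0.93-2\PP[F_i^c]\big)\ge0.01\,(0.89-0.2)>0.005,
\]
a contradiction. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:binding}}

Let $X=(B,Z)$, where $B$ is a fair bit, and $Z$ is independent of $B$ with $\PP[Z>z]=z^{-1/4}$ for $z\ge1$. For $y\in\{0,1\}$, put
\[
d_0=\one\{B\ne y\}+2y,\qquad d_1=Z\,\one\{B\ne y\}.
\]
With $Q$ uniform and $R=1$, the only minimizer is $\Xh=B$. So $\Db=0$.

Take any codebook. For each bit string $b$, fix a minimizing codeword $c(b)$, and let $t(b)$ be its Hamming distance from $b$. Suppose that $b'$ is obtained from $b$ by changing $s$ ones to zeros. With $|\cdot|$ denoting Hamming weight,
\[
2\big(|b|-t(b)\big)\le d_0^n(b,c(b))\le d_0^n(b,c(b'))\le s+t(b')+2\big(|b'|+t(b')\big).
\]
Hence $s\le2t(b)+3t(b')$.

Let $b$ be uniform, and change each of its ones independently with probability $n^{-1/2}$. With probability tending to one, $s\ge\sqrt n/3$, and so $\max\{t(b),t(b')\}\ge\sqrt n/15$. By Pinsker's inequality, the laws of $b$ and $b'$ are within $\frac12+o(1)$ in total variation. Thus $t(b)\ge\sqrt n/15$ with probability at least $\frac14-o(1)$.

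The error positions of $c(b)$ are independent of the $Z_i$. The largest of $\sqrt n/15$ copies of $Z$ exceeds $n^{3/2}$ with probability tending to one. Pessimistic tie-breaking can only increase the distortion, so $D_1^*\equiv\infty$. \hfill$\square$

\end{document}
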